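# Equilibrium with Manipulable Signals: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekmekci, Gorno, Maestri, Sun and Wei show that a stopping game with a manipulable performance measure has a unique Markov equilibrium, and they determine its shape. We give a short proof of the full theorem. A change of variable reduces the agent's problem to the crossing of two monotone curves, and the termination cutoff then solves a linear equation. The same formulation yields their results on expected performance, transparency and patience.

## 1 Introduction

An investor who judges a startup by its reports must allow for the chance that they are inflated. How much they are inflated depends on when she would withdraw, and that decision depends on how far the reports can be trusted. Ekmekci, Gorno, Maestri, Sun and Wei (2022), henceforth EGMSW, resolve this circularity in a continuous-time model. Their main theorem says that the Markov equilibrium is unique, that termination follows a cutoff rule, and that manipulation is either absent or peaks at the cutoff.

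Their proof, the only one we know, takes five lemmas and sixteen claims. (All comparisons and result numbers refer to the arXiv version.) It uses Girsanov estimates to show that every belief is reached. It solves the agent's equation in four regions, two of them through the inverse normal distribution, and joins the pieces by ten matching conditions and a further monotonicity computation. A fixed-point argument then gives existence, and a separate first-order argument gives uniqueness.

We replace these steps with three observations. First, full mimicking at any belief would make the agent's value unbounded, so every belief is reached. Second, in a suitable variable the agent's equation is the same whether or not he mimics. The hump shape then follows from the sign of one term, and no nonlinear equation has to be solved. Third, a cutoff is optimal exactly when the principal is indifferent at it. That condition is linear in the cutoff belief, so it settles existence and uniqueness together.

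**Related Literature.** Several ideas below come from EGMSW: the log-odds state, the agent's first-order condition, the exponential tails, and translation invariance conditional on type. Our system (6) extends to all beliefs an identity they derive where the agent mimics, and our two curves extend their functions $a_-^*$ and $a_+^*$. They also deduce convexity of the principal's value from her Bellman equation, as a corollary of the theorem. None of their results is assumed here.

Faingold and Sannikov (2011) characterize reputational equilibria through bounded solutions of a differential equation and a maximum principle. Stopping at Poisson times goes back to Dupuis and Wang (2002). Hobson (2020) studies convexity in that setting, and the comparison behind our Lemma 2 is close to his. Related games with a hidden controller are solved in closed form by Ekström, Lindensjö and Olofsson (2020), and through a fixed point by Bodnariu and Lindensjö (2023).

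## 2 Model

### 2.1 Players and information

An agent (he) privately knows his type $\theta\in\{I,NI\}$, investible or noninvestible. A principal (she) has prior $p_0\in(0,1)$ on $NI$ and observes
$$dX_t=\mu\alpha_t\,dt+\sigma\,dB_t ,$$
where $B$ is a Brownian motion, $\mu,\sigma>0$ and $\psi:=\mu/\sigma$. Her posterior on $NI$ is $p_t$. Opportunities to stop the game arrive according to an independent Poisson process of rate $\lambda>0$.

### 2.2 Strategies and payoffs

Type $I$ always has $\alpha_t=1$. Type $NI$ chooses a hidden mimicking intensity $\alpha_t\in[0,1]$, progressively measurable with respect to $B$. The principal chooses the probability $\beta_t$ of using an opportunity, progressively measurable with respect to $X$ and the arrivals.

Fix $u,c,r_1,r_2>0$ and $w_I<0<w_{NI}$. Stopping against type $\theta$ pays the principal $w_\theta$, so stopping at belief $p$ is worth $R(p):=pw_{NI}+(1-p)w_I$. With $\Lambda_i(t):=\int_0^t(r_i+\lambda\beta_\tau)\,d\tau$, the noninvestible agent and the principal receive
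$$U_1=\mathbb E^{NI}\!\int_0^\infty e^{-\Lambda_1(t)}r_1[u+(1-\alpha_t)c]\,dt,\qquad U_2=\mathbb E\!\int_0^\infty e^{-\Lambda_2(t)}\lambda\beta_tR(p_t)\,dt .$$
Let $\mathbb T$ be the termination time. It cannot precede the first opportunity, so for either type
$$\mathbb E^\theta e^{-r_2\mathbb T}\le\kappa:=\frac{\lambda}{r_2+\lambda}<1.$$

## 3 Equilibrium Characterization

### 3.1 Equilibrium Concept

A *policy* is a right-continuous, piecewise Lipschitz map $(0,1)\to[0,1]$, with finitely many pieces. A pair of policies $(a,b)$ prescribes $\alpha_t=a(p_t)$ and $\beta_t=b(p_t)$. Let $V(p)$ and $W(p)$ be the resulting payoffs of the agent and the principal from belief $p$. Both are bounded. A function is *regular* if it is $C^1$, and $C^2$ off a finite set.

Following EGMSW, $(a,b)$ is a **Markov equilibrium** if $a$ is Lipschitz, $V$ and $W$ are regular, and almost surely neither player can gain at any date by switching to another strategy, Markovian or not. We do not assume optimality at beliefs that are never reached.

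Write $z=\log\frac p{1-p}$, $v(z):=V(p)$ and $s:=1-a$. We treat policies as functions of either $p$ or $z$. If the principal expects $a$ and the agent plays $\alpha$, Bayes' rule gives
$$dZ_t=\psi^2s(Z_t)\left[1-\alpha_t-\tfrac12s(Z_t)\right]dt-\psi s(Z_t)\,dB_t. \tag{1}$$
From her own viewpoint the belief is a martingale, driven by the innovation Brownian motion $\tilde B$:
$$dp_t=-\psi s(p_t)\,p_t(1-p_t)\,d\tilde B_t. \tag{2}$$

### 3.2 Characterization

Call $a$ **hump-shaped with peak $p^*$** if it is continuous and, for some $0<p_L<p^*<p_R<1$, vanishes outside $(p_L,p_R)$, strictly increases on $(p_L,p^*)$ and strictly decreases on $(p^*,p_R)$.

Let $\omega(r):=\sqrt{1+8r/\psi^2}$, and let $r^*>0$ solve
$$r\,[\omega(r)+\omega(r+\lambda)]+\lambda\,[\omega(r)+1]=4\lambda\,(1+u/c). \tag{3}$$
The left side increases strictly from $2\lambda$ to infinity, so $r^*$ is well defined.

**Theorem 1 (EGMSW).** *The game has exactly one Markov equilibrium $(a,b)$. In it, $b=\mathbf 1_{[p^*,1)}$ for some $p^*\in(0,1)$, and:*

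1. *if $r_1\ge r^*$, then $a\equiv0$;*
2. *if $r_1<r^*$, then $a$ is hump-shaped with peak $p^*$.*

The theorem follows from three lemmas, proved in Appendix A.1. Where $a<1$, and away from the jumps of $b$, the values of a profile with Lipschitz $a$ satisfy
$$(r_1+\lambda b)\,v=r_1(u+cs)+\tfrac12\psi^2s^2\,(v'+v''), \tag{4}$$
$$(r_2+\lambda b)\,W=\lambda bR+\tfrac12\psi^2s^2p^2(1-p)^2\,W''. \tag{5}$$
Put $k:=r_1c/\psi^2$ and $q:=-v'/k$. Then $sq$ is the ratio of the marginal benefit of mimicking to its cost.

**Lemma 1.** *A pair of policies $(a,b)$ with $a$ Lipschitz is a Markov equilibrium if and only if, on all of $(0,1)$, we have $a<1$ and*
$$s=1/\max\{1,q\}, \tag{A}$$
$$b=0\ \text{ where } W>R,\qquad b=1\ \text{ where } W<R. \tag{P}$$

By convexity, the principal's condition can be checked at a single belief.

**Lemma 2.** *Let $a<1$ be Lipschitz. Then (P) holds if and only if $b=\mathbf 1_{[p^*,1)}$ for some $p^*\in(0,1)$ with $W(p^*)=R(p^*)$. In that case $W$ is convex.*

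The agent's conditions involve $z$ only through $b$, so it suffices to study a cutoff at $z=0$.

**Lemma 3.** *For $b=\mathbf 1_{\{z\ge0\}}$, equations (4) and (A) have exactly one solution $(v_0,a_0)$ with $v_0$ bounded and regular. The policy $a_0<1$ is Lipschitz. It vanishes if $r_1\ge r^*$, and is hump-shaped with peak at $z=0$ if $r_1<r^*$.*

Lemma 3 rests on the substitution $q=g(y)$, where
$$g(y):=\begin{cases}y,&y\le1,\\ 1/(2-y),&1\le y<2.\end{cases}$$
This is an increasing $C^1$ diffeomorphism from $(-\infty,2)$ onto $\mathbb R$. Condition (A) becomes $a=(y-1)^+$. In both ranges of $y$ we then have $s^2q=y-2a$ and $s^2q'=y'$. Hence $a$ cancels from (4), which becomes
$$v'=-k\,g(y),\qquad y'+y=\frac2c\Big(u+c-\frac{\rho}{r_1}\,v\Big),\qquad \rho:=r_1+\lambda b. \tag{6}$$
Differentiating on either side of the cutoff gives
$$y''+y'=\frac{2\rho}{\psi^2}\,g(y). \tag{7}$$
Since $g(y)$ has the sign of $y$, the only place where $y$ can have a positive peak is the cutoff.

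It remains to locate the cutoff. Moving it translates the agent's policy, so the discount factor $D_\theta:=\mathbb E^\theta e^{-r_2\mathbb T}$, computed from a start at the cutoff, does not change. The principal's indifference therefore reads
$$\frac{p^*}{1-p^*}=\frac{-w_I}{w_{NI}}\cdot\frac{1-D_I}{1-D_{NI}}, \tag{8}$$
and the right side is a positive constant.

## 4 Performance, Transparency and Patience

System (6) also gives the other three theorems of EGMSW, without their Learning Lemma. These are proved in Appendix A.2 and play no part in the proof of Theorem 1.

Let $EP(p):=\mu[1-p\,s(p)]$ be expected performance, and let $p^{**}$ be the zero of $R$. The principal's values with no information and with full information are $\underline W:=\kappa\max\{0,R\}$ and $\overline W(p):=\kappa pw_{NI}$.

**Theorem 2.** *There is a $\bar\lambda$, independent of $r_1$, with the following property. If $\lambda>\bar\lambda$ and $r_1<r^*$, then $EP$ strictly decreases up to some $\underline p\in[p_L,p^*)$, strictly increases on $(\underline p,p^*)$, and strictly decreases afterwards.*

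**Theorem 3.** *Let $\psi\to\infty$.*

1. *If $\lambda<r_1c/u$, then $W\to\overline W$ uniformly and $p^*$ tends to the root of $R=\overline W$.*
2. *If $\lambda>r_1c/u$, then $W\to\underline W$ uniformly and $p^*\to p^{**}$.*

The arXiv version states $p^*\to1$ in part 1. That limit needs the correction above, because $R(p^*)=W(p^*)\le\kappa w_{NI}$.

**Theorem 4.** *Let $r_1,r_2\to0$ with $r_2/r_1\to\chi\in(0,\infty)$. Then $W\to\max\{0,R\}$ uniformly, while $V(p)\to u$ for $p<p^{**}$ and $V(p)\to0$ for $p>p^{**}$.*

## 5 Concluding Remarks

The equilibrium can be found in two consecutive steps. The agent's incentives fix the shape of manipulation relative to the cutoff, and the principal's indifference fixes its position. As in EGMSW, uniqueness holds among Markov equilibria with a Lipschitz mimicking policy. We make no claim about other equilibria.

## A Appendix: Proofs

### A.1 Existence, Uniqueness and Shape: Toward a Proof of Theorem 1

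We use three textbook facts (Karatzas and Shreve, 1991, Chapters 3 and 5):

- Itô's formula holds for regular functions with locally bounded second derivative.
- An SDE with Lipschitz coefficients has a unique strong solution, which is strong Markov when the coefficients depend only on the state.
- If the volatility of such a diffusion does not vanish on an open interval, then from any point of the interval it reaches any other with positive probability.

We also record the Feynman–Kac formula in the form needed for (4) and (5).

**Claim 1.** *Let $Y$ be a diffusion with Lipschitz coefficients and generator $\mathcal L$. Suppose it never leaves an open interval $S$, on which its volatility is nonzero. Let $f$ and $\rho$ be bounded and piecewise continuous, with $\inf\rho>0$. Then*
$$F(x):=\mathbb E_x\int_0^\infty e^{-\int_0^t\rho(Y_\tau)d\tau}f(Y_t)\,dt$$
*is the unique bounded regular solution of $\rho F=f+\mathcal LF$ on $S$.*

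*Proof.* For any bounded regular solution, its discounted value at $Y_t$ plus the accrued discounted flow is a bounded martingale. So the solution equals $F$.

Now take a compact subinterval of $S$. The same argument, stopped on exit, shows that the homogeneous equation with zero boundary values has only the zero solution. By linearity, the full equation has a regular solution agreeing with $F$ at both endpoints. Stopping on exit again and using the strong Markov property shows that it equals $F$ on the subinterval. ∎

#### A.1.1 Proof of Lemma 1

If $a(p_0)=1$, the belief stays at $p_0$ whatever the agent does, and he gains by not mimicking. So assume $a(p_0)<1$, and let $S$ be the component of $\{a<1\}$ containing $p_0$.

At a finite endpoint $\hat z$ of $S$ we have $s(\hat z)=0$, hence $s(z)\le K|z-\hat z|$ for some $K$. By (1), $\log|Z_t-\hat z|$ then has bounded drift and volatility. So the belief never leaves $S$, under any strategy. By Claim 1, $v$ and $W$ are regular on $S$ and satisfy (4) and (5) there.

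Consider a deviation by either player. Let $M_t$ be the deviator's discounted payoff accrued by time $t$, plus the discounted value of conforming afterwards. Then $M$ is bounded, and the gain from deviating is $\mathbb EM_\infty-M_0$. By Itô's formula, (4) and (5), the drift of $M$ is a positive multiple of
$$(a-\alpha_t)(1-sq)\ \ \text{for the agent},\qquad(\beta_t-b)(R-W)\ \ \text{for the principal}. \tag{9}$$
Note that on $S$, (A) is equivalent to the pair of conditions $sq\le1$ and $a(1-sq)=0$.

*Sufficiency.* Here $S=(0,1)$. Condition (A) makes the first drift nonpositive, and (P) does the same for the second. So $M$ is a supermartingale, and no deviation is profitable from any belief.

*Necessity.* Suppose (A) fails at a point of $S$. Then throughout some neighborhood either $sq>1$, or $sq<1$ and $a>0$. Let the agent add a small Lipschitz bump to $a$ in the first case and subtract one in the second. If instead (P) fails at a point of $S$, it fails on an interval by right-continuity. Then let the principal play $\beta_t=\mathbf 1_{\{R(p_t)>W(p_t)\}}$.

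In each case the drift (9) is nonnegative everywhere, and positive on an open interval that the belief visits with positive probability. The deviation is therefore profitable. So in equilibrium (A) and (P) hold on $S$.

Finally, near a finite endpoint $\hat z$ of $S$, (A) would give
$$-v'(z)=\frac{k}{s(z)}\ge\frac{k}{K|z-\hat z|}.$$
This is not integrable, whereas $v$ is bounded. Hence $S=(0,1)$. ∎

#### A.1.2 Proof of Lemma 2

Let $h:=W-\frac{\lambda b}{r_2+\lambda b}R$, so that (5) reads
$$\tfrac12\psi^2s^2p^2(1-p)^2\,W''=(r_2+\lambda b)\,h .$$
Suppose first that $h\ge0$. Then $W-R$ is convex, since $W$ is $C^1$. It is positive near $0$ and negative near $1$, because $\kappa w_I\le W\le\kappa w_{NI}$. So it has exactly one zero, and is positive before it and negative after it. As $b$ is right-continuous, the two conditions in the lemma are then equivalent. It remains to show that each of them implies $h\ge0$.

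Under (P), the policy $b$ is optimal from every belief $p$, by (9). Holding $\beta$ fixed forever at the number $b(p)$ yields $\frac{\lambda b(p)}{r_2+\lambda b(p)}R(p)$, because $R(p_t)$ is a martingale. Hence $h(p)\ge0$.

Now let $b=\mathbf 1_{[p^*,1)}$ and $W(p^*)=R(p^*)$. Termination occurs only at beliefs of at least $p^*$. So, starting from $p^*$,
$$R(p^*)=W(p^*)\ge R(p^*)\,\mathbb Ee^{-r_2\mathbb T},$$
which forces $R(p^*)\ge0$. The one-sided limits of $h$ at $p^*$ are $R(p^*)$ and $(1-\kappa)R(p^*)$, so both are nonnegative. On either side of $p^*$ we have $h''=W''$, so $e^{-(r_2+\lambda b)t}h(p_t)$ is a bounded martingale until the belief hits $p^*$. Optional stopping gives $h\ge0$. ∎

#### A.1.3 Proof of Lemma 3

We seek continuous pairs $(v,y)$, with $v$ bounded, that solve (6) with $\rho=r_1$ for $z<0$ (the *left system*) and with $\rho=r_1+\lambda$ for $z>0$ (the *right system*). Both systems are autonomous and $C^1$. On $\{y\le1\}$ they are linear, with saddle points $(\bar v,0)$ and $(\underline v,0)$, where
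$$\bar v:=u+c>\underline v:=\frac{r_1}{r_1+\lambda}(u+c).$$
The solutions of these linear systems with $y\to0$ at $-\infty$ and at $+\infty$, respectively, are
$$y=C_Le^{\xi_Lz},\quad v=\bar v-\frac{ky}{\xi_L};\qquad\qquad y=C_Re^{\xi_Rz},\quad v=\underline v-\frac{ky}{\xi_R}, \tag{10}$$
where $\xi_L:=\frac12[\omega(r_1)-1]>0$ and $\xi_R:=-\frac12[\omega(r_1+\lambda)+1]<0$.

**Step 1: Existence.** Take $C_L,C_R>0$; changing these constants only translates $z$. Continue the first solution forward under the left system and the second backward under the right system, for as long as they exist. Call these the two *branches*.

By (7), $e^zy'$ is increasing while $y>0$. So $y'>0$ along the whole left branch, and $y'<0$ along the whole right branch. As we continue either branch, $y$ therefore grows. Meanwhile $v$ falls from $\bar v$ on the left branch and rises from $\underline v$ on the right one.

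Each branch crosses all of $[\underline v,\bar v]$. Indeed, while $v$ is in this interval, (6) bounds $|y'|$ by some $K$, so $|dv/dy|\ge kg(y)/K$. Since $\int_1^2g=\infty$, the variable $y$ stays bounded away from $2$, and the solution can be continued. It cannot remain in the interval forever, because $|v'|=kg(y)$ is growing.

With their saddle points added, the branches are thus the graphs of two continuous functions of $v\in[\underline v,\bar v]$. One decreases strictly to $0$, and the other increases strictly from $0$. They cross exactly once, at a point $(v^*,y^*)$ with $y^*>0$.

Translate each branch so that it reaches this point at $z=0$, and join them there. This gives a bounded solution in which $y$ rises strictly from $0$ to $y^*$ and then falls strictly to $0$. By (6), $y'$ is bounded. So $a_0=(y-1)^+<1$ is Lipschitz with compact support in $z$, hence also Lipschitz in $p$.

**Step 2: Uniqueness.** Take any solution with $v$ bounded. Then $\liminf|v'|=0$ at both ends of the line, and so $\liminf|y|=0$ there. At a critical point $z\ne0$, equation (7) gives $y''$ the sign of $y$. Hence $|y|$ has no positive local maximum away from $0$. These two facts force $|y|$ to be nondecreasing on $(-\infty,0]$ and nonincreasing on $[0,\infty)$, with limit $0$ at both ends.

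The tails therefore have the form (10), and $v(-\infty)=\bar v>\underline v=v(\infty)$. The set $\{y\neq0\}$ is then an interval containing $0$. On it $y$ has one sign, which is positive because $v$ falls. Thus $C_L,C_R\ge0$. If either were zero, the solution would rest at a saddle point all the way to $z=0$, contradicting $y(0)>0$. So the solution follows the two branches, and at $z=0$ it is at their only common point.

**Step 3: The threshold.** The policy $a_0$ vanishes if $y^*\le1$ and is hump-shaped if $y^*>1$. By (10), the branches reach height $1$ at $\bar v-k/\xi_L$ and $\underline v-k/\xi_R$. They cross above that height exactly when the first number exceeds the second, that is, when
$$\frac c4\,[\omega(r_1)+1]+\frac{r_1c}{4(r_1+\lambda)}\,[\omega(r_1+\lambda)-1]<\frac{\lambda(u+c)}{r_1+\lambda}.$$
Multiplying by $4(r_1+\lambda)/c$ and comparing with (3) shows that this is $r_1<r^*$. ∎

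#### A.1.4 Proof of Theorem 1

For $z^*\in\mathbb R$, with corresponding belief $p^*$, consider the *candidate*
$$a(z)=a_0(z-z^*),\qquad b(z)=\mathbf 1_{\{z\ge z^*\}}.$$
By Lemmas 1–3, every Markov equilibrium is a candidate. Conversely, by Claim 1 the agent's value under a candidate is $v_0(z-z^*)$, so (A) holds. By Lemmas 1 and 2, a candidate is therefore a Markov equilibrium if and only if $W(p^*)=R(p^*)$.

Start the game at $z^*$. By (1), the law of $Z-z^*$ conditional on either type does not depend on $z^*$. Hence neither does $D_\theta=\mathbb E^\theta e^{-r_2\mathbb T}<1$. The condition $W(p^*)=R(p^*)$ is
$$p^*D_{NI}\,w_{NI}+(1-p^*)D_I\,w_I=p^*w_{NI}+(1-p^*)w_I .$$
This is (8), which has exactly one solution $p^*\in(0,1)$. The shape of $a$ is given by Lemma 3. ∎

### A.2 Further Results: Toward Proofs of Theorems 2–4

From now on we measure $z$ from the equilibrium cutoff. Recall that $0<y<2$, that $v$ decreases from $\bar v$ to $\underline v$, and that
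$$0<y'=2-y-\frac{2(v-u)}c\qquad\text{for }z<0. \tag{11}$$

**Claim 2.**

(i) *$v(0)\le2(u+c)\sqrt{r_1/(r_1+\lambda)}$.*

(ii) *Fix $u$, $c$ and $\delta>0$, and let $k\to0$. Then $v(\delta)-\underline v\to0$ and $\liminf v(-\delta)\ge u$. If also $v(0)\le u$ eventually, then $v(-\delta)\to u$.*

*Proof.* (i) By (6), $y'\le\frac2c(u+c-\rho v/r_1)$. Multiply by $kg(y)=-v'$ and integrate over $\mathbb R$. The left side gives zero, because $y$ vanishes at both ends. Hence
$$0\le(\bar v-v(0))^2-\frac{r_1+\lambda}{r_1}\,(v(0)-\underline v)^2.$$
So $v(0)\le\underline v+\bar v\sqrt{r_1/(r_1+\lambda)}$, which implies (i).

(ii) For $z>0$, (6) gives $y'+y<0$, so $y\le2e^{-z}$. Thus $v(\delta)-\underline v\le k\int_\delta^\infty g(2e^{-z})\,dz\to0$.

Fix $\eta>0$. Suppose $v(-\delta)<u-\eta$, and let $z_0$ satisfy $v(z_0)=u-\eta$. By (11), $y'\ge2\eta/c$ on $[z_0,0)$. Hence $|z_0|\le c/\eta$, and $y\le2-2\eta\delta/c$ on $[z_0,-\delta]$. So $|v'|=O(k)$ on that interval, and $v(-\delta)\ge u-\eta-O(k)$.

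Wherever $z<0$ and $v\ge u+\eta$, (11) gives $y\le2-2\eta/c$, so again $|v'|=O(k)$. If $v(0)\le u$, it follows that $v(-\delta)\le u+\eta+O(k)$. ∎

*Proof of Theorem 2.* By (3), $\omega(r^*)<4(1+u/c)$, so $r^*$ is bounded uniformly in $\lambda$. For large $\lambda$, Claim 2(i) then gives $v(0)<u$ for all $r_1<r^*$.

Below $p_L$ and above $p^*$, $s$ is nondecreasing, so $EP$ strictly decreases. In between, $s=2-y$, and (11) gives
$$\frac{d(sp)}{dz}=pN,\qquad N:=\frac{2(v-u)}c-sp .$$
At any zero of $N$ we have $N'=2v'/c<0$. So $N$ vanishes at most once, passing from positive to negative. It is negative near the cutoff because $v(0)<u$. This gives the stated shape. ∎

*Proof of Theorems 3 and 4.* The function $W$ is convex and lies between $\underline W$ and $\overline W$, which agree at $0$ and at $1$. Hence $0\le W'\le R'$. By (P), equation (5) reads
$$\tfrac12\psi^2s^2p^2(1-p)^2\,W''=r_2W-\lambda(R-W)^+. \tag{12}$$

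In part 1 of Theorem 3 we have $\underline v>u$, and (11) gives $2-y^*\ge2(\underline v-u)/c$. So $s$ is bounded away from zero uniformly in $\psi$, and (12) gives $W''\to0$ locally uniformly. The functions $W$ are equi-Lipschitz, and each uniform limit is affine with the endpoint values of $\overline W$. Thus $W\to\overline W$ uniformly. The limit of $p^*$ follows from $W(p^*)=R(p^*)$.

In part 2 of Theorem 3 and in Theorem 4, $k\to0$ and $r_2/r_1$ stays bounded away from zero. We show that $R(p^*)\to0$. Otherwise $R(p^*)\ge\varepsilon>0$ along a subsequence. Put $\delta:=\varepsilon/R'$ and $H:=[-\delta,\ \delta r_2/\lambda]$.

Both $W$ and $R-W$ have slopes in $[0,R']$, and $dp/dz\le1/4$. So the right side of (12) is at least $r_2\varepsilon/2$ for $z\in H$. Also $1/s\ge|v'|/k$ by (A). Let $\Delta$ be the drop of $v$ across $H$. By the Cauchy–Schwarz inequality,
$$R'\ \ge\ \int_H W''\,p(1-p)\,dz\ \ge\ \frac{r_2\varepsilon}{\psi^2k^2}\int_H(v')^2\,dz\ \ge\ \frac{r_2\varepsilon}{r_1ck}\cdot\frac{\Delta^2}{|H|}.$$
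By Claim 2, $\liminf\Delta\ge u-\underline v>0$ in Theorem 3. In Theorem 4, $v(0)\to0$ and so $\liminf\Delta\ge u$. In both cases the right side diverges, a contradiction.

Hence $p^*\to p^{**}$. The difference $W-\underline W$ is convex on each side of $p^{**}$ and vanishes at $0$ and $1$. Therefore
$$0\le W-\underline W\le W(p^{**})\le W(p^*)=R(p^*)\to0 .$$
In Theorem 4 we also have $\kappa\to1$, which gives the stated limit of $W$. There, a fixed $p>p^{**}$ is eventually above the cutoff, so $V(p)\le v(0)\to0$. A fixed $p<p^{**}$ eventually lies between two fixed negative values of $z$, so $V(p)\to u$ by Claim 2(ii) and the monotonicity of $v$. ∎
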